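\documentclass{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\mb}[1]{\mathbf{#1}}
\renewcommand{\a}{\mb{a}}
\renewcommand{\b}{\mb{b}}
\renewcommand{\r}{\mb{r}}
\renewcommand{\u}{\mb{u}}
\renewcommand{\v}{\mb{v}}
\renewcommand{\P}{\mb{P}}
\newcommand{\h}{\mb{h}}
\newcommand{\q}{\mb{q}}
\newcommand{\w}{\mb{w}}
\newcommand{\x}{\mb{x}}
\newcommand{\y}{\mb{y}}
\newcommand{\A}{\mb{A}}
\newcommand{\I}{\mb{I}}
\newcommand{\zero}{\mb{0}}
\newcommand{\xbp}{\hat{\x}_{\mathrm{BP}}}
\newcommand{\Lz}{{\Lambda_0}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Coherence-Based Performance Guarantee for Basis Pursuit Denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sparse vector $\x_0$ is to be estimated from $\A\x_0+\w$, where $\A$ is a fixed dictionary and $\w$ is white Gaussian noise. Ben-Haim, Eldar, and Elad proved that if the coherence of $\A$ is small, then with high probability basis pursuit denoising (BPDN) has a unique solution whose error is close to that of the oracle. We give a short, self-contained proof of this theorem with the same hypotheses, constants, and probability. The main step is a direct comparison: replacing the incorrect atoms of any candidate by their projections onto the span of the correct atoms lowers the BPDN objective. No subgradient, dual certificate, or matrix inverse is needed.
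\end{abstract}

\section{Introduction}

A basic task in sparse estimation is to recover a vector $\x_0\in\RR^m$ with $s$ nonzero entries from measurements $\b=\A\x_0+\w$, where $\A\in\RR^{n\times m}$ is known and $\w$ is noise. A standard estimator is basis pursuit denoising (BPDN), or the Lasso \cite{chen98,tibshirani96}, which adds an $\ell_1$ penalty to the least-squares objective. Ben-Haim, Eldar, and Elad \cite[Th.~3]{benhaim10} analyzed BPDN under white Gaussian noise of variance $\sigma^2$, assuming only that the mutual coherence $\mu$ of $\A$ satisfies $s<1/(3\mu)$. They showed that, with high probability, the solution is unique and its squared error is at most a small explicit multiple of $s\sigma^2\log(m-s)$. Up to the logarithm, this is the order of the error of an oracle which knows the support of $\x_0$.

The heart of this result is that BPDN selects no atom outside the true support. In \cite{benhaim10}, this fact is quoted from Tropp \cite[Cor.~9]{tropp06}, along with uniqueness and a bound on the distance to the oracle estimate. It can also be derived by constructing a dual certificate \cite{fuchs05,wainwright09}, a method which remains in use in current work \cite{mesforush26}, or by block elimination in the Karush--Kuhn--Tucker (KKT) conditions \cite[\S6]{geer09}. Each route passes through a subgradient of the $\ell_1$ norm and the inverse of a Gram matrix. There are also analyses which bound the error without locating the support \cite{bickel09,wang18}, but they give larger constants and do not establish uniqueness.

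In this paper, we prove the theorem by comparing values of the objective. Given any candidate, we replace its incorrect atoms by their projections onto the span of the correct ones. By incoherence, the replacement costs less than half of the $\ell_1$ penalty that was paid for these atoms. For typical noise, the fit to the data worsens by at most the other half. The candidate was therefore not a minimizer. A second comparison, in which the minimizer is moved toward $\x_0$, gives the error bound.

What we contribute is this proof, and its ingredients have precedents. For noiseless basis pursuit, Tropp \cite[Th.~3.3]{tropp04} lowered the $\ell_1$ norm of a competing representation by mapping it onto the true atoms. Our first comparison carries that idea over to the noisy, penalized problem. The closest argument we know for the penalized problem is that of van de Geer and B\"uhlmann \cite{geer09}, and the second comparison is a standard device in oracle inequalities (see, e.g., \cite{geer16}). The guarantees for greedy algorithms in \cite{benhaim10} are independent of the BPDN theorem and are not treated here.

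Section~\ref{se:pre} describes the setting. Section~\ref{se:det} gives a guarantee for a fixed noise vector, from which the theorem of \cite{benhaim10} is obtained in Section~\ref{se:random}. Section~\ref{se:compare} compares the argument with earlier ones. The complete proof occupies the three appendices and uses none of the cited results.

We write vectors in bold lowercase and matrices in bold uppercase. The $\ell_p$ norm is $\|\cdot\|_p$, and $\supp(\x)$ is the set of positions at which $\x$ is nonzero.

\section{Preliminaries}
\label{se:pre}

\subsection{The Dictionary}

Fix $\x_0\in\RR^m$, let $\Lz=\supp(\x_0)$ have size $s\ge1$, and let
\begin{equation}\label{eq:model}
\b=\A\x_0+\w .
\end{equation}
The columns $\a_1,\dots,\a_m$ of $\A$, called atoms, have unit $\ell_2$ norm. We set
\begin{equation}
\mu \triangleq \max_{i\ne j}|\a_i^T\a_j| ,
\qquad
\lambda \triangleq 1-(s-1)\mu .
\end{equation}
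Let $V$ be the space of vectors in $\RR^m$ which vanish outside $\Lz$, and let $\P$ be the orthogonal projection onto $\A V$, the span of the correct atoms. Apart from the definition of $\mu$, the only property of the dictionary we need is the following well-known bound, whose proof is recalled in Appendix~\ref{ap:gram}.

\begin{lemma}\label{le:gram}
If $\lambda>0$, then every $\y\in V$ satisfies
\begin{equation}\label{eq:gram}
\|\A\y\|_2^2\ge\lambda\|\y\|_2^2\ge\frac{\lambda}{s}\|\y\|_1^2 .
\end{equation}
\end{lemma}

\subsection{The Estimator}

Given $\gamma>0$, a BPDN solution $\xbp$ is a minimizer over $\RR^m$ of
\begin{equation}\label{eq:bpdn}
F(\x)\triangleq\tfrac12\|\b-\A\x\|_2^2+\gamma\|\x\|_1 .
\end{equation}
A minimizer exists because $F$ is continuous and $F(\x)\ge\gamma\|\x\|_1$.

\section{Performance under Deterministic Noise}
\label{se:det}

The two components $\P\w$ and $(\I-\P)\w$ of the noise play different roles. The first perturbs the coefficients of the correct atoms. The second can attract incorrect atoms, and we measure it by
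\begin{equation}\label{eq:nu}
\nu\triangleq\max_{j\notin\Lz}\left|\a_j^T(\I-\P)\w\right| .
\end{equation}
The next theorem, a variant of the deterministic guarantees in \cite{tropp06}, is proved in Appendix~\ref{ap:det}.

\begin{theorem}\label{th:det}
In the model \eqref{eq:model}, suppose that $\lambda>0$ and
\begin{equation}\label{eq:cond}
\nu<\gamma\left(1-\frac{s\mu}{\lambda}\right).
\end{equation}
Then the BPDN solution is unique, its support is contained in $\Lz$, and
\begin{equation}\label{eq:det err}
\|\xbp-\x_0\|_2\le\frac{\|\P\w\|_2}{\sqrt\lambda}+\frac{\gamma\sqrt s}{\lambda}.
\end{equation}
\end{theorem}

\section{Performance under Random Noise}
\label{se:random}

The hypothesis \eqref{eq:cond} involves only $(\I-\P)\w$, while the bound \eqref{eq:det err} involves only $\P\w$. For white Gaussian noise these components are independent. One tail estimate for each, given in Appendix~\ref{ap:main}, yields \cite[Th.~3]{benhaim10} in full.

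\begin{theorem}[Ben-Haim, Eldar, and Elad]\label{th:main}
In the model \eqref{eq:model}, let $\w\sim N(\zero,\sigma^2\I)$ and $s<1/(3\mu)$. With probability greater than
\begin{equation}\label{eq:prob}
\left(1-(m-s)\exp\left(-\frac{\gamma^2}{8\sigma^2}\right)\right)\left(1-e^{-s/7}\right),
\end{equation}
the objective \eqref{eq:bpdn} has exactly one minimizer $\xbp$, this minimizer vanishes outside $\Lz$, and
\begin{equation}\label{eq:err}
\|\x_0-\xbp\|_2^2\le\left(\sigma\sqrt3+\tfrac32\gamma\right)^2 s .
\end{equation}
\end{theorem}

The near-oracle form \cite[Cor.~1]{benhaim10} is the special case $\gamma^2=8\sigma^2(1+\alpha)\log(m-s)$ with $\alpha>0$. The first factor of \eqref{eq:prob} then equals $1-(m-s)^{-\alpha}$, and the right-hand side of \eqref{eq:err} equals
\begin{equation}
\left(\sqrt3+3\sqrt{2(1+\alpha)\log(m-s)}\right)^2 s\sigma^2 .
\end{equation}

A footnote in \cite{benhaim10} remarks that similar guarantees hold for $s<1/(2\mu)$. Our proof covers this range as well. Indeed, if $(2s-1)\mu<1$, then $\lambda$ and $\eta\triangleq1-s\mu/\lambda$ are positive. Using the event $\{\nu<\eta\gamma\}$ in place of $G$ in Appendix~\ref{ap:main} gives Theorem~\ref{th:main} with the exponent $-\eta^2\gamma^2/(2\sigma^2)$ in the first factor of \eqref{eq:prob}, and with the error bound $(\sigma\sqrt{2/\lambda}+\gamma/\lambda)^2s$.

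\section{Comparison with Earlier Proofs}
\label{se:compare}

The proof in \cite{benhaim10} bounds the distances from the oracle estimate to $\x_0$ and to $\xbp$. The first bound uses pseudoinverse identities, Gershgorin's theorem, and an inequality for the incomplete Gamma function. The second is the quoted result of Tropp. That result rests on a subgradient description of the minimizer of $F$ over $V$, on a perturbation argument showing that this point is the global minimizer (\cite[Lem.~6]{tropp06}, completed in \cite{tropp09}), and on coherence bounds for the exact recovery coefficient and for the $\ell_\infty$ operator norm of the inverse Gram matrix. Appendix~\ref{ap:det} takes the place of this entire chain. It does not reproduce Tropp's entrywise error bound, which Theorem~\ref{th:main} turns out not to need.

The certificate method \cite{fuchs05,wainwright09} also begins with the minimizer over $V$. One solves its KKT equations, extends the subgradient to the remaining coordinates, and verifies strict dual feasibility. A further argument shows that strict feasibility confines all other minimizers to $V$. Our comparison applies to every vector outside $V$ at once, so there is nothing to construct or certify.

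Van de Geer and B\"uhlmann \cite[Lems.~6.1 and~6.2]{geer09}, working in the noiseless setting, already avoid the restricted problem. They write the KKT conditions at an arbitrary minimizer, eliminate one block, and use the nonnegativity of a Schur complement. The irrepresentable condition which this requires is deduced from coherence separately \cite[Cor.~4.1 and Th.~5.1]{geer09}. Our inequality \eqref{eq:cheap} is a direct form of that deduction; a similar estimate appears in \cite[Lem.~3]{wang18}. In the notation of Appendix~\ref{ap:det}, their elimination amounts to testing the KKT conditions in the direction $\x'-\x$. The simplification here comes from taking the whole step from $\x$ to $\x'$. The quadratic term in \eqref{eq:descent} then has the favorable sign and can be dropped, and the triangle inequality handles the penalty. The KKT conditions and the block algebra both become unnecessary.

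\section{Conclusion}

The BPDN guarantee of \cite{benhaim10} follows from two comparisons of objective values and two elementary tail bounds. The argument also accounts for the constants. The condition $s<1/(3\mu)$ ensures that projecting the incorrect atoms saves more than half of their penalty. This leaves a margin of $\gamma/2$ for the noise, which is the source of the exponent $\gamma^2/(8\sigma^2)$.

\appendices

\section{Proof of Lemma~\ref{le:gram}}
\label{ap:gram}

For $\y\in V$, the Cauchy--Schwarz inequality gives $\|\y\|_1^2\le s\|\y\|_2^2$. This is the second inequality in \eqref{eq:gram}. Expanding the square and bounding the cross terms gives the first:
\[
\|\A\y\|_2^2\ge\|\y\|_2^2-\mu\left(\|\y\|_1^2-\|\y\|_2^2\right)\ge\lambda\|\y\|_2^2 .
\]

\section{Proof of Theorem~\ref{th:det}}
\label{ap:det}

\emph{Support and uniqueness.}
Take any $\x\notin V$ and write $\x=\u+\v$, where $\u\in V$ and $\v\ne\zero$ vanishes on $\Lz$. Decompose $\A\v$ orthogonally as
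\[
\A\v=\A\y+\q,\qquad \y\in V,\quad \q=(\I-\P)\A\v .
\]
We claim that $\x'=\u+\y$ has a smaller objective value than $\x$.

By Lemma~\ref{le:gram}, and because $\y$ and $\v$ have disjoint supports,
\begin{equation}\label{eq:cheap}
\frac{\lambda}{s}\|\y\|_1^2\le\|\A\y\|_2^2=(\A\y)^T\A\v\le\mu\|\y\|_1\|\v\|_1 .
\end{equation}
Hence $\|\y\|_1\le(s\mu/\lambda)\|\v\|_1$. Next, let $\r=\b-\A\x'$, so that $\b-\A\x=\r-\q$. The vector $\r-\w=\A(\x_0-\x')$ lies in $\A V$ and is thus orthogonal to $\q$. By \eqref{eq:nu}, it follows that $\r^T\q=\w^T\q\le\nu\|\v\|_1$. Therefore
\begin{align}
F(\x)-F(\x')
&=\tfrac12\|\q\|_2^2-\r^T\q \notag\\
&\quad+\gamma\left(\|\u\|_1+\|\v\|_1-\|\u+\y\|_1\right)\notag\\
&\ge-\nu\|\v\|_1+\gamma\left(\|\v\|_1-\|\y\|_1\right)\notag\\
&\ge\left(\gamma\left(1-\frac{s\mu}{\lambda}\right)-\nu\right)\|\v\|_1 ,
\label{eq:descent}
\end{align}
which is positive by \eqref{eq:cond}. Thus every minimizer lies in $V$. By Lemma~\ref{le:gram}, $\A$ is injective on $V$, so $F$ is strictly convex there and the minimizer is unique.

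\emph{Error bound.}
Let $\h=\xbp-\x_0\in V$, so that $\b-\A\xbp=\w-\A\h$. For $t>0$, minimality and the triangle inequality give
\begin{align*}
0&\le F(\xbp-t\h)-F(\xbp)\\
&\le t(\w-\A\h)^T\A\h+\tfrac12t^2\|\A\h\|_2^2+t\gamma\|\h\|_1 .
\end{align*}
Divide by $t$ and let $t\to0$. Since $\A\h=\P\A\h$, Lemma~\ref{le:gram} yields
\begin{align*}
\|\A\h\|_2^2&\le(\P\w)^T\A\h+\gamma\|\h\|_1\\
&\le\left(\|\P\w\|_2+\gamma\sqrt{s/\lambda}\right)\|\A\h\|_2 .
\end{align*}
Consequently $\sqrt\lambda\,\|\h\|_2\le\|\A\h\|_2\le\|\P\w\|_2+\gamma\sqrt{s/\lambda}$, which is \eqref{eq:det err}.

\section{Proof of Theorem~\ref{th:main}}
\label{ap:main}

Since $s\mu<1/3$, we have $\lambda>2/3$ and $s\mu/\lambda<1/2$. Theorem~\ref{th:det} therefore gives all the required conclusions when both of the events
\[
G=\{\nu\le\gamma/2\},\qquad H=\{\|\P\w\|_2^2\le2s\sigma^2\}
\]
occur. As in \cite{benhaim10}, we use the fact that these events depend on orthogonal components of $\w$ and so are independent.

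Let $Z$ be standard normal with density $\varphi$. For $t,z\ge0$ we have $\varphi(t+z)\le e^{-t^2/2}\varphi(z)$, and integrating over $z$ gives $\Pr\{|Z|\ge t\}\le e^{-t^2/2}$. Each of the $m-s$ variables $\a_j^T(\I-\P)\w$ in \eqref{eq:nu} is centered Gaussian with variance at most $\sigma^2$. By the union bound,
\begin{equation}\label{eq:G}
\Pr\{G\}\ge1-(m-s)e^{-\gamma^2/(8\sigma^2)} .
\end{equation}

Since $\P$ has rank $s$, the variable $X=\|\P\w\|_2^2/\sigma^2$ is a sum of $s$ independent copies of $Z^2$. As $E\{e^{Z^2/4}\}=\sqrt2$, Markov's inequality applied to $e^{X/4}$ gives
\[
1-\Pr\{H\}=\Pr\{X>2s\}\le(2/e)^{s/2}<e^{-s/7},
\]
where the last step holds because $\log2<5/7$.

Finally, $\Pr\{G\}>0$ because $G$ contains a neighborhood of $\w=\zero$. Hence $\Pr\{G\cap H\}>\Pr\{G\}(1-e^{-s/7})$, which by \eqref{eq:G} is at least \eqref{eq:prob}. This proves the theorem.

\begin{thebibliography}{13}

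\bibitem{chen98}
S.~S. Chen, D.~L. Donoho, and M.~A. Saunders, ``Atomic decomposition by basis pursuit,'' \emph{SIAM J. Sci. Comput.}, vol.~20, no.~1, pp.~33--61, 1998.

\bibitem{tibshirani96}
R.~Tibshirani, ``Regression shrinkage and selection via the lasso,'' \emph{J. Roy. Statist. Soc. B}, vol.~58, no.~1, pp.~267--288, 1996.

\bibitem{benhaim10}
Z.~Ben-Haim, Y.~C. Eldar, and M.~Elad, ``Coherence-based performance guarantees for estimating a sparse vector under random noise,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~10, pp.~5030--5043, 2010. Results are numbered as in arXiv:0903.4579.

\bibitem{tropp06}
J.~A. Tropp, ``Just relax: Convex programming methods for identifying sparse signals in noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~1030--1051, 2006.

\bibitem{fuchs05}
J.-J. Fuchs, ``Recovery of exact sparse representations in the presence of bounded noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~10, pp.~3601--3608, 2005.

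\bibitem{wainwright09}
M.~J. Wainwright, ``Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso),'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, pp.~2183--2202, 2009.

\bibitem{mesforush26}
S.~Mesforush and R.~Parhi, ``Lasso universality under linearly dependent covariates in the sparse regime,'' arXiv:2608.08390, 2026.

\bibitem{geer09}
S.~A. van de Geer and P.~B\"uhlmann, ``On the conditions used to prove oracle results for the Lasso,'' \emph{Electron. J. Statist.}, vol.~3, pp.~1360--1392, 2009. Results are numbered as in arXiv:0910.0722.

\bibitem{bickel09}
P.~J. Bickel, Y.~Ritov, and A.~B. Tsybakov, ``Simultaneous analysis of Lasso and Dantzig selector,'' \emph{Ann. Statist.}, vol.~37, no.~4, pp.~1705--1732, 2009.

\bibitem{wang18}
W.~Wang, F.~Zhang, Z.~Wang, and J.~Wang, ``Coherence-based performance guarantee of regularized $\ell_1$-norm minimization and beyond,'' arXiv:1812.03739, 2018.

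\bibitem{tropp04}
J.~A. Tropp, ``Greed is good: Algorithmic results for sparse approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2231--2242, 2004.

\bibitem{geer16}
S.~van de Geer, \emph{Estimation and Testing Under Sparsity}, Lecture Notes in Mathematics, vol.~2159. Springer, 2016.

\bibitem{tropp09}
J.~A. Tropp, ``Corrigendum in `Just relax: Convex programming methods for identifying sparse signals in noise','' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, pp.~917--918, 2009.

\end{thebibliography}

\end{document}
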